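\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\op}{{\langle}}
\newcommand{\cl}{{\rangle}}
\newcommand{\bl}{{\circ}}
\newcommand{\st}{{\ast}}
\newcommand{\dfn}[1]{\textbf{\emph{#1}}}

\begin{document}

\title{Local Fingerprinting Algorithms Sparser than Winnowing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A local fingerprinting algorithm slides a window of $w$ hash values along a text and selects one position from each window, by a rule that sees only that window. Its \emph{density} is the fraction of positions selected when the hash values are independent and uniform. \emph{Winnowing}, which selects the smallest value, has density $2/(w+1)$. Schleimer, Wilkerson, and Aiken conjectured in 2003 that no local algorithm has lower density. We show that the conjecture holds only for $w\le2$: for every $w\ge3$ we construct a local algorithm of density at most $(2-10^{-6})/(w+1)$. We also raise the leading constant in their lower bound from $1.5$ to $1.5025$.

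A \emph{sampling scheme} selects one of $w$ consecutive $k$-mers of a string. Schemes whose selection never moves backwards have density at least $\lceil (w+k)/w\rceil/(w+k)$, and over large alphabets this is tight when $k\equiv1\pmod w$. We show that unrestricted schemes go below this bound for every such $k$ and every $w\ge3$. They also do so over every fixed alphabet when $w$ is large compared with $k$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Plagiarism detectors, text indexes, and genome aligners all search for long passages that two strings have in common. To save space, they store only a sample of the positions of each string. The sample has to be consistent, so that two copies of a long passage are sampled at a common place.

Schleimer, Wilkerson, and Aiken~\cite{SWA03} captured this requirement in the notion of a \dfn{local algorithm}. The text is first converted into a sequence of hash values, modeled as independent and uniform. From every \dfn{window} of $w$ consecutive values, the algorithm selects one position, as a function of these $w$ values alone. Many windows may select the same position, and it is then stored once. The figure of merit is therefore the \dfn{density}, the expected fraction of positions that are selected at least once.

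Let $d^*(w)$ be the infimum of the densities of all local algorithms. How small is it? The standard algorithm selects the smallest value in the window. It is known as \dfn{winnowing}~\cite{SWA03} or as the \dfn{random minimizer}~\cite{RHHMY04}, and it gives the upper bound in
\begin{equation}\label{eq:old}
\frac{1.5}{w+1}\;\le\; d^*(w)\;\le\;\frac{2}{w+1}.
\end{equation}
Both bounds were proved in~\cite{SWA03}, where the upper one was conjectured to be the truth. To our knowledge, neither leading constant has been improved since.

Most later work concerns a model with a second parameter. The window holds $w$ overlapping substrings of length $k$, called \dfn{$k$-mers}, and the algorithm reads all $w+k-1$ letters. The model of~\cite{SWA03} is the case $k=1$ over a large alphabet. Mar\c{c}ais et al.~\cite{MPBOSK17} used the overlaps between $k$-mers to go below $2/(w+1)$, thereby refuting the analogue of the conjecture for $k>1$. Further constructions of this kind appear in~\cite{MDK18,ZKM20b,GP24}. Their advantage comes from the $k-1$ extra letters. It vanishes for independent hash values, and in the limit of large $w$ with $k$ fixed.

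These constructions are \dfn{forward}: the selected position never decreases as the window slides. Kille et al.~\cite{KGMLT25} proved that every forward algorithm has density at least
\begin{equation}\label{eq:forward}
\frac{1}{w+k}\left\lceil\frac{w+k}{w}\right\rceil .
\end{equation}
For $k=1$ this is the conjecture of~\cite{SWA03}, restricted to forward algorithms. Over large alphabets, the mod-minimizer~\cite{GP24} attains~\eqref{eq:forward} whenever $k\equiv1\pmod w$. For $k=1$, a recent forward scheme comes empirically within $1\%$ of the forward lower bound over four letters~\cite{G26}. Much less is known about algorithms that are not forward~\cite{ZKM20a}. Computer searches have found small binary instances in which they beat the best forward algorithm~\cite{MDK18,KGMLT25}, but we know of no earlier algorithm that violates~\eqref{eq:forward}.

In this paper we disprove the conjecture for every $w\ge3$. Our starting point is an argument of Yaakobi, Mahdavifar, Siegel, Vardy, and Wolf~\cite{YMSVW12} about buffer codes for flash memories. There, a sliding window of symbols is stored in a cell whose level can only rise. They bound the number of writes by splitting the de Bruijn graph into disjoint cycles~\cite{M72} and observing that each cycle forces the level to rise somewhere. In our setting the selected position plays the part of the cell level, and cycles of the same kind were used in~\cite{KGMLT25} to prove~\eqref{eq:forward}. We use them as an exact account of how often the selection moves, for algorithms that may also move backwards. This lets us design an algorithm one cycle at a time.

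The construction has two stages. In Section~\ref{sec:capsule} we give a forward algorithm that prefers certain marked intervals to single positions, and still has density exactly $2/(w+1)$. In Section~\ref{sec:main} we add backward moves that occur only where a cycle is cut inside such an interval. Each costs one extra move on its cycle, but typically causes two moves to land on positions that are already stored. In Section~\ref{sec:lower} we use longer cycles to improve the lower bound. Theorems~\ref{thm:main} and~\ref{thm:lower} together give
\begin{equation}\label{eq:new}
\frac{1.5025}{w+1}\;\le\; d^*(w)\;\le\;\frac{2-10^{-6}}{w+1},
\end{equation}
where the upper bound holds for all $w\ge3$ and the lower bound for all sufficiently large $w$. In Section~\ref{sec:kmers} we turn to $k$-mers and finite alphabets, and show that~\eqref{eq:forward} fails there as well.

\section{Preliminaries and Local Algorithms Definition}\label{sec:prelim}

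The alphabet $\Sigma$ is either the interval $[0,1]$ or a finite set. The \dfn{text} is a sequence $(X_i)_{i\in\Z}$ of independent uniform letters of $\Sigma$. Given $w,k\ge1$, put $n=w+k$. \dfn{Window $t$} consists of the $n-1$ positions $t,\dots,t+n-2$.

\begin{definition}
A \dfn{$(w,k)$ local algorithm} is a measurable \dfn{selection map} $f:\Sigma^{n-1}\to\{0,\dots,w-1\}$. Window $t$ selects the position
\[
p_t=t+f(X_t,\dots,X_{t+n-2}).
\]
The \dfn{density} of $f$ is $d(f)=\Pr[0\in S]$, where $S=\{p_t:t\in\Z\}$. The algorithm is \dfn{forward} if $p_t\ge p_{t-1}$ almost surely.
\end{definition}

Until Section~\ref{sec:kmers} we take $\Sigma=[0,1]$ and $k=1$, except that Lemma~\ref{lem:account} holds in general. We say that time $t$ is
\begin{itemize}
\item a \dfn{move} if $p_t\ne p_{t-1}$;
\item a \dfn{return} if it is a move and $p_t=p_u$ for some $u<t$.
\end{itemize}
Each element of $S$ is selected for the first time by exactly one window, and for the last time by exactly one window. By stationarity,
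\begin{equation}\label{eq:first}
d(f)=\Pr[\,p_0\ne p_u\text{ for all }u<0\,]=\Pr[\,p_0\ne p_u\text{ for all }u>0\,].
\end{equation}

A \dfn{cycle} is a sequence $Z\in\Sigma^{\Z}$ of period $n$. Its windows trace a closed walk in the de Bruijn graph. In a \dfn{random cycle}, $Z_0,\dots,Z_{n-1}$ are independent and uniform. When $f$ is run on a cycle we have $p_{t+n}=p_t+n$, and we write $c(Z)$ for the number of moves in one period.

\begin{lemma}\label{lem:account}
For every $(w,k)$ local algorithm $f$, every cycle satisfies $c(Z)\ge\lceil n/w\rceil$, and
\[
d(f)=\frac{\E\,c(Z)}{n}-R(f),
\]
where $Z$ is a random cycle and $R(f)$ is the probability that a given time is a return in the text.
\end{lemma}

\begin{proof}
The increments $p_t-p_{t-1}$ are at most $w$, and on a cycle they sum to $n$ over a period. This gives the first claim. By~\eqref{eq:first}, $d(f)$ is the probability of a move minus the probability of a return. Whether $t$ is a move depends on $n$ consecutive letters, and these have the same distribution in the text as in a random cycle. Hence the probability of a move is $\E\,c(Z)/n$.
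\end{proof}

A forward algorithm has no returns, so Lemma~\ref{lem:account} contains the bound~\eqref{eq:forward} of~\cite{KGMLT25}. If $w\le2$, then $p_{t-1}\le t\le p_t$ and every algorithm is forward. Thus $d^*(w)=2/(w+1)$ for $w\le2$.

We identify the positions of a cycle with the residues modulo $n$. Window $t$ contains every residue once, except for $t-1$, which we call its \dfn{cut}. We say that a cut selects whatever its window selects. Two consecutive windows span only $n$ positions, so they select the same position if and only if they select the same residue. Therefore $c(Z)$ is the number of times the selected residue changes as the cut travels once around the cycle.

\section{Capsule Winnowing}\label{sec:capsule}

On a cycle, winnowing selects the smallest value unless the cut hides it. It therefore makes two moves, the least possible. In this section we show that the single position can be replaced by an interval without any additional move.

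Split $[0,1]$ into subintervals, one for each of the \dfn{types} \emph{opener}~$\op$, \emph{closer}~$\cl$, and \emph{blank}~$\bl$. The type of a letter is the subinterval containing it, and its \dfn{key} is its relative position within that subinterval. Keys are uniform and independent of the types. They are almost surely distinct within a window or a period, and we assume this throughout.

A \dfn{capsule} is an interval of positions that consists of an opener, then zero or more blanks, then a closer. Distinct capsules are disjoint. A window \emph{contains} a capsule only if it contains all of its positions.

\medskip\noindent
\textbf{Selection map $f_0$:} If the window contains a capsule, select the smallest key in the union of the capsules that it contains. Otherwise, select the smallest key in the window.

\begin{example}
Let $w=4$, and let positions $0,\dots,4$ of a cycle have types $\op\,\bl\,\cl\,\bl\,\bl$ and keys $0.7,\,0.4,\,0.9,\,0.1,\,0.5$. The cuts $3,4$ leave the capsule intact and select position~$1$. The cuts $0,1,2$ break it and select position~$3$. If the key $0.1$ is replaced by $0.6$, then the cut $1$ selects position~$4$ and all other cuts select position~$1$. In both cases there are two moves.
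\end{example}

\begin{theorem}\label{thm:capsule}
The map $f_0$ makes exactly two moves on every cycle. It is forward and has density $2/(w+1)$, whatever the probabilities of the three types.
\end{theorem}

\begin{proof}
Disregard capsules of length more than $w$, since no window contains them. Any other capsule is contained in a window exactly when the cut lies outside it.

Suppose the cycle has at least two capsules. Let $u$ have the smallest key in their union, and let $I$ be the capsule of $u$. All cuts outside $I$ select $u$, and all cuts in $I$ select the smallest key of the remaining capsules.

Suppose it has one capsule $I$. Let $u$ have the smallest key in $I$, and let $v$ have the smallest key in the cycle. All cuts outside $I$ select $u$. If $v\notin I$, then all cuts in $I$ select $v$. If $v\in I$, then $v=u$, and every cut other than $u$ selects $u$.

If there is no capsule, then $f_0$ is winnowing on the keys. So $c(Z)=2$ in all cases. The two increments are at most $w$ and sum to $w+1$, so both are positive. Since any $w+1$ consecutive letters form a period of a cycle, $f_0$ is forward. Lemma~\ref{lem:account} now gives the density.
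\end{proof}

\section{A Construction Sparser than Winnowing}\label{sec:main}

The map $f_0$ has the same density as winnowing, but its windows carry more information. A closer near the left end of a window suggests that a capsule has just left. An opener near the right end suggests that one is about to arrive. Now suppose that a window must choose between two candidates $x<y$. In the first situation it should take $y$, because the earlier windows may have had no use for $x$. In the second it should take $x$. When both hints are present, following them in turn moves the selection backwards.

To supply such pairs of candidates, we add a fourth type, the \emph{star}~$\st$. Openers and closers each have probability $h$, stars have probability $\mu$, and blanks have probability $1-2h-\mu$. We write
\[
\rho=1-h-\mu .
\]
Capsules are defined as before, so a capsule contains no star.

Consider a window with exactly two stars, at positions $x<y$, and put
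\[
L=w-(y-x),\qquad \ell=\lceil L/2\rceil,\qquad r=\lfloor L/2\rfloor .
\]
The \dfn{left flank} consists of the $\ell$ positions just before $x$, and the \dfn{right flank} of the $r$ positions just after $y$. The two flanks and the interval $[x,y]$ together span $w+1$ positions. The window, say window $t$, is \dfn{early} if $t\le x-\ell$, and \dfn{late} otherwise. An early window contains the left flank, and a late window contains the right flank.

\medskip\noindent
\textbf{Selection map $f_1$:} The input is a window of $w$ letters. The first line that applies determines the output.
\begin{center}
\fbox{\begin{tabular}{ll}
\texttt{if} it contains a capsule: & the smallest key in its capsules;\\
\texttt{if} it has no star: & its smallest key;\\
\texttt{if} it has one star: & that star;\\
\texttt{if} it has three or more stars: & the second star from the left;\\
\texttt{if} it has two stars and is early: & $y$ if the left flank has a closer, else $x$;\\
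\texttt{if} it has two stars and is late: & $x$ if the right flank has an opener, else $y$.
\end{tabular}}
\end{center}

\begin{example}\label{ex:main}
Let $w=3$, and let positions $-1,\dots,4$ of the text have types $\bl\,\cl\,\st\,\st\,\op\,\bl$. The selections are as follows.
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$t$ & $-1$ & $0$ & $1$ & $2$\\ \hline
Window & $\bl\,\cl\,\st$ & $\cl\,\st\,\st$ & $\st\,\st\,\op$ & $\st\,\op\,\bl$\\
$p_t$ & $1$ & $2$ & $1$ & $2$\\ \hline
\end{tabular}
\end{center}
The backward move at time $1$ belongs to the cycle with period $\cl\,\st\,\st\,\op$. On that cycle the opener and the closer form a capsule, and the two cuts outside it select the same position. The cycle thus has three moves, \emph{one} more than the minimum. In the text, however, times $1$ and $2$ are \emph{two} returns.
\end{example}

We now extend this example to all $w$. For $2\le L\le w-1$, a word $X_0\cdots X_w$ is a \dfn{crossing of order $L$} if
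\begin{itemize}
\item it contains no capsule;
\item it has exactly two stars, at $x=\lceil L/2\rceil$ and $y=w-\lfloor L/2\rfloor$;
\item it has a closer before $x$ and an opener after $y$.
\end{itemize}
Let $b_L$ be the probability that a random word is a crossing of order $L$. In a crossing, window $0$ is early and window $1$ is late, so $p_0=y$ and $p_1=x$.

\begin{lemma}\label{lem:moves}
For the map $f_1$,
\[
\frac{\E\,c(Z)}{w+1}\;\le\;\frac{2}{w+1}+\frac{w(w-1)}{6}\,\mu^3+\sum_{L=2}^{w-1}b_L .
\]
\end{lemma}

\begin{proof}
Let $Z$ have $s$ stars per period. Put $\chi=1$ if some rotation of the period is a crossing, and $\chi=0$ otherwise. We claim that
\begin{equation}\label{eq:cycle}
c(Z)\le 2+\binom{s}{3}+\chi .
\end{equation}
The lemma follows, since $\E\binom s3=\binom{w+1}{3}\mu^3$ and $\E\chi\le(w+1)\sum_L b_L$.

If $s=0$, or if $Z$ has at least two capsules, then $c(Z)=2$ by the proof of Theorem~\ref{thm:capsule}. So let $s\ge1$. Every capsule then has length at most $w$.

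When $s=2$ we use the following description. Going around the cycle from one star $y$ to the other star $x$, the cuts strictly between them see $x$ to the left of $y$. This arc of cuts consists of the right flank followed by the left flank. The cuts in the right flank give the early windows, and those in the left flank give the late windows.

\emph{Case 1: $Z$ has exactly one capsule $I$.} All cuts outside $I$ select the same position. The cuts in $I$ see no capsule, and they see all $s$ stars in the same order. If $s\ne2$, they all select the same star, so $c(Z)=2$. The same holds if $s=2$ and $I$ lies within one flank. Otherwise $s=2$, the opener of $I$ is in the right flank, and its closer is in the left flank. The cuts in $I$ then select first $y$ and then $x$, so $c(Z)=3$. The rotation that starts with the left flank breaks $I$ and is a crossing, so $\chi=1$.

\emph{Case 2: $Z$ has no capsule.}
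\begin{enumerate}
\item If $s=1$, all cuts but one select the star, so $c(Z)=2$.
\item Let $s=2$. The cut $y$ selects $x$. It is followed by the early windows, which agree with each other, then by the late windows, which agree with each other, and then by the cut $x$, which selects $y$. This makes exactly one move, unless the early windows select $y$ and the late ones select $x$. But then the arc, which has no star, has an opener before a closer, and hence a capsule. The other arc is treated in the same way, so $c(Z)=2$.
\item Let $s=3$, with stars $x,y,z$ in cyclic order. The star $y$ is selected by all cuts strictly between $z$ and $x$, possibly by the cuts $z$ and $x$, and by no others. Thus the cuts that select any one star are consecutive, and $c(Z)\le3$.
\item If $s\ge4$, every cut selects the second star after it, so $c(Z)=s\le2+\binom s3$.
\end{enumerate}
This proves~\eqref{eq:cycle}.
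\end{proof}

\begin{lemma}\label{lem:returns}
For the map $f_1$,
\[
R(f_1)\;\ge\;\sum_{L=2}^{w-1}b_L\bigl(\rho^{\lfloor L/2\rfloor}+\rho^{\lceil L/2\rceil}\bigr).
\]
\end{lemma}

\begin{proof}
Condition on $X_0\cdots X_w$ being a crossing of order $L$. Then $x=\ell$, $y=w-r$, $p_0=y$, and $p_1=x$.

With probability $\rho^r$, none of $X_{-r},\dots,X_{-1}$ is an opener or a star. Window $-r$ ends at $y-1$, so it then contains no capsule and has $x$ as its only star. Hence $p_{-r}=x$, and time $1$ is a return. We call it a return of the first kind.

With probability $\rho^\ell$, none of $X_{w+1},\dots,X_{w+\ell}$ is a closer or a star. Window $x+1$ ends at $w+\ell$, so it then contains no capsule and has $y$ as its only star. Hence $p_{x+1}=y$. The first time $u>1$ with $p_u=y$ satisfies $u\le x+1$ and is a return. We call it a return of the second kind.

Apply this to every crossing in the text. We check that no return is obtained twice. A return of the first kind selects the left one of two stars, while a return of the second kind selects the rightmost star of its window. So no return is of both kinds. A return of the first kind determines its crossing, which starts one step earlier. A return of the second kind also determines its crossing, which starts at the previous time the same position was selected. The bound follows by stationarity.
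\end{proof}

\begin{theorem}\label{thm:main}
Let $w\ge3$, $h=\frac{13}{20(w-1)}$, and $\mu=\frac{1}{60(w-1)}$. Then
\[
d(f_1)<\frac{2-10^{-6}}{w+1}.
\]
In particular, $d^*(w)=2/(w+1)$ if and only if $w\le2$.
\end{theorem}

\begin{proof}
We first bound $b_L$ from below. The left flank of a crossing has no star, no capsule, and at least one closer. Equivalently, its non-blank letters are one or more closers followed by zero or more openers. With $j$ non-blank letters there are $j$ such patterns, so the probability of this event is
\[
\sum_{j}\binom{\ell}{j}\,j\,h^j(1-2h-\mu)^{\ell-j}=\ell h\rho^{\ell-1}.
\]
By symmetry, the right flank contributes $rh\rho^{r-1}$. For the $w-1-L$ letters between the stars, it suffices that none is an opener or a star. Since no capsule passes through a star,
\[
b_L\ge\mu^2h^2\rho^{w-3}\,\ell r .
\]

Put $m=w-1\ge2$. Then $2h+\mu=79/(60m)<1$, so the parameters are valid, and $\rho=1-\frac{2}{3m}$. From $1/\rho\le1+\frac{2}{3(m-1)}$ we get $\rho^{w-3}\ge\rho^{m-1}\ge e^{-2/3}>\frac12$. Therefore $h^2\rho^{w-3}>1/(5m^2)$. We also have $\ell r\ge(L^2-1)/4$ and $\rho^\ell+\rho^r-1\ge1-\frac{2L}{3m}>0$. Lemmas~\ref{lem:account}, \ref{lem:moves}, and~\ref{lem:returns} now give
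\begin{align*}
\frac{2}{w+1}-d(f_1)
&\ge\sum_{L=2}^{m}b_L\,(\rho^\ell+\rho^r-1)-\frac{m(m+1)}{6}\,\mu^3\\
&\ge\frac{\mu^2}{5m^2}\sum_{L=2}^{m}\frac{L^2-1}{4}\Bigl(1-\frac{2L}{3m}\Bigr)-\frac{(m+1)\mu^2}{360}.
\end{align*}
The last sum equals $(m-1)(m^2+2m-2)/24$, so the right-hand side equals $\mu^2(m^3+m^2-6m+3)/(180m^2)$. Multiplying by $w+1=m+2$, we obtain
\[
2-(w+1)\,d(f_1)\;\ge\;\frac{1}{648000}\cdot\frac{m^4+3m^3-4m^2-9m+6}{m^4}.
\]
The second factor is $3/4$ for $m=2$ and exceeds $1$ for $m\ge3$. The product is thus at least $1/864000>10^{-6}$.
\end{proof}

\begin{remark}
For $w=3$ the gain can be confirmed by counting selected positions directly, without Lemmas~\ref{lem:moves} and~\ref{lem:returns}. A star is left unselected exactly when it is the middle letter of
\[
a\,\st\,\st\,\op\,b\quad\bigl(a\ne\cl,\ b\in\{\cl,\st\}\bigr)
\qquad\text{or}\qquad
\op\,\cl\,\st\,\st\,b\quad\bigl(b\ne\op\bigr).
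\]
So the selected stars have density $\mu-\mu^2h(1-h)(2h+\mu)$. By Theorem~\ref{thm:capsule}, a maximal star-free run of length $j\ge3$ has $(j-1)/2$ selected positions on average. These runs contribute $(1-\mu)^2(1-\mu^2)/2$. A shorter run has a selected position only if it is a capsule, and such runs contribute $\mu^2h^2$. In total,
\[
d(f_1)=\tfrac12-\mu^2h^2(1-2h)+\mu^3(1-h+h^2)-\tfrac12\mu^4,
\]
which is less than $\frac12$ for $0<h<\frac12$ and small $\mu>0$.
\end{remark}

\section{Lower Bound for Local Algorithms}\label{sec:lower}

The lower bound in~\eqref{eq:old} was proved in~\cite{SWA03} by comparing two disjoint windows. We refine that comparison to show that an algorithm of density near $1.5/w$ must be almost forward. We then use cycles to show that an almost forward algorithm cannot be so sparse. We write $z_+=\max\{z,0\}$.

\begin{theorem}\label{thm:lower}
The density $d$ of any $(w,1)$ local algorithm satisfies
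\begin{equation}\label{eq:lower}
(w+1)\,d\;\ge\;\frac32+2\Bigl(\frac14-\Bigl\lceil\frac w7\Bigr\rceil d\Bigr)_+^2 .
\end{equation}
Consequently, $d^*(w)>1.5025/(w+1)$ for all sufficiently large $w$.
\end{theorem}

\begin{proof}
Let $\overline p_t=\max_{u\le t}p_u$ and $\underline p_t=\min_{u\ge t}p_u$. Both are elements of $S$ that lie in window $t$. Put
\[
\alpha=\Pr[\,\overline p_0>p_0\,],\qquad \beta=\Pr[\,\underline p_0<p_0\,].
\]

We begin with the disjoint windows $0$ and $w$. The intervals $(p_{jw},p_{(j+1)w}]$ partition $\Z$, so $N=|S\cap(p_0,p_w]|$ has mean $wd$ by stationarity. Define the events $A=\{\overline p_0=p_0\}$ and $B=\{\underline p_w=p_w\}$. The interval $(p_0,p_w]$ always contains $p_w$. It contains the further point $\overline p_0<w$ if $A$ fails, and the further point $\underline p_w\ge w$ if $B$ fails. If $p_w-p_0>w$, then a whole window lies strictly between $p_0$ and $p_w$, and so $N\ge2$. Hence
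\begin{equation}\label{eq:count}
wd\;\ge\;1+\alpha+\beta+\Pr[\,A,\ B,\ p_w-w>p_0\,].
\end{equation}

The pair $(p_0,A)$ depends only on the letters before position $w$, and the pair $(p_w,B)$ only on the remaining letters. Moreover, $p_0$ and $p_w-w$ have the same distribution. Let $U$ and $V$ be their quantiles in this distribution, with each atom spread uniformly using independent randomness. Then $U$ and $V$ are uniform on $[0,1]$, the pairs $(U,A)$ and $(V,B)$ are independent, and $V>U$ implies $p_w-w\ge p_0$.

For each $v$ we have $\Pr[A,\,U<v]\ge(v-\alpha)_+$, and this bound is nondecreasing in $v$. The measure $\Pr[B,\,V\in\cdot\,]$ has total mass $1-\beta$ and is dominated by Lebesgue measure. Therefore
\[
\Pr[\,A,\ B,\ V>U\,]\;\ge\;\int_0^{1-\beta}(v-\alpha)_+\,\mathrm{d}v\;=\;\tfrac12(1-\alpha-\beta)_+^2 .
\]
A tie $p_w-w=p_0$ has probability at most $\max_j\Pr[p_0=j]\le d$. So~\eqref{eq:count} yields
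\begin{equation}\label{eq:psi}
(w+1)\,d\ge\psi(\alpha+\beta),\qquad\text{where}\quad\psi(z)=1+z+\tfrac12(1-z)_+^2 .
\end{equation}
The function $\psi$ is nondecreasing for $z\ge0$, and equals $\frac32+\frac12z^2$ on $[0,1]$.

Next we bound $\alpha$ and $\beta$ from below. Let $a=\lceil w/7\rceil$, and run the algorithm on a random sequence of period $8a$. The eight differences $p_{(j+1)a}-p_{ja}$, for $0\le j\le7$, sum to $8a$. Each is at most $a+w-1<8a$, so at least two are positive. Each depends on $a+w\le8a$ consecutive letters, and so has the same distribution as in the text. Thus, in the text,
\[
\Pr[\,p_a>p_0\,]\ge\tfrac14 .
\]

If $p_a>p_0$, then $\overline p_0>p_0$ or $\overline p_a>\overline p_0$. The running maximum increases only when a position is selected for the first time, so $\Pr[\overline p_a>\overline p_0]\le ad$ by~\eqref{eq:first}. Hence $\alpha\ge\frac14-ad$. Likewise, if $p_a>p_0$, then $\underline p_a<p_a$ or $\underline p_a>\underline p_0$. The running minimum increases only after a position is selected for the last time, so $\beta\ge\frac14-ad$. Substituting into~\eqref{eq:psi} proves~\eqref{eq:lower}.

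Finally, $D=\liminf_{w\to\infty}(w+1)d^*(w)$ satisfies $D\ge\frac32+2(\frac14-\frac D7)_+^2$. For $D\le1.5025$ the right-hand side exceeds $1.5025002$. Hence $D>1.5025$.
\end{proof}

\section{Sampling Schemes for $k$-mers}\label{sec:kmers}

In this section $k$ is arbitrary and the alphabet is finite, of size $\sigma$. We show that the forward bound~\eqref{eq:forward} fails for local algorithms in two ranges of parameters.

\subsection{Long Windows over a Fixed Alphabet}

Independent hash values can be simulated by hashing substrings of logarithmic length, as in the analysis of random minimizers in~\cite{ZKM20b}.

\begin{theorem}\label{thm:fixed}
Fix $\sigma\ge2$. For every $k\ge1$ there is a $(w,k)$ local algorithm over $\sigma$ letters of density at most $(2-10^{-6}+o(1))/w$, where $o(1)\to0$ as $w\to\infty$, uniformly in $k$. For large $w$ and $k\le10^{-7}w$, this is less than~\eqref{eq:forward}.
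\end{theorem}

\begin{proof}
Let $g=\lceil4\log_\sigma w\rceil$, and choose $H:\Sigma^g\to[0,1]$ with independent uniform values. The first $w$ letters of a window contain $w'=w-g+1$ substrings of length $g$. Apply $f_1$, with window length $w'$, to their images under $H$, and select the start of the chosen substring.

Whether position $0$ is selected depends on fewer than $2w$ such substrings. Any two of them, overlapping or not, are equal with probability $\sigma^{-g}\le w^{-4}$. So they are all distinct except with probability at most $2/w^2$, and when they are distinct their images are independent and uniform. By Theorem~\ref{thm:main}, the density averaged over $H$ is at most $(2-10^{-6})/(w'+1)+2/w^2$. Some fixed $H$ does at least as well. For $k\le10^{-7}w$, the quantity~\eqref{eq:forward} is at least $(2-2\cdot10^{-7})/w$.
\end{proof}

\subsection{Long $k$-mers over a Large Alphabet}

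Now let $w\ge3$ and $k\equiv1\pmod w$, and write $n=w+k=qw+1$. The bound~\eqref{eq:forward} equals $(q+1)/n$. We work first over $[0,1]$, with the four types of Section~\ref{sec:main}. In this subsection, a capsule is an opener followed \emph{immediately} by a closer. As in the mod-minimizer~\cite{GP24}, window $t$ chooses an \dfn{anchor} among all of its $qw$ positions, and selects the position in $[t,t+w-1]$ that is congruent to the anchor modulo~$w$.

\medskip\noindent
\textbf{Selection map $f_2$:} If window $t$ contains a capsule, its anchor is the smallest key in its capsules. Otherwise its anchor is its leftmost star, or its smallest key if it has no star. There are two exceptions, both for windows with no capsule and with exactly two stars, at adjacent positions $x$ and $x+1$:
\begin{itemize}
\item if $t=x-1$ and the first letter is a closer, the anchor is $x+1$;
\item if $t=x$ and the last letter is not an opener, the anchor is $x+1$.
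\end{itemize}

A \emph{run} is a maximal sequence of consecutive windows that select the same position. Thus $c(Z)$ is the number of runs per period.

\begin{lemma}\label{lem:mod}
Let $I$ consist of one or two consecutive positions of a cycle $Z$, and suppose that all cuts outside $I$ have the same anchor $u\in I$. Then $c(Z)\le q+2$. If all cuts in $I$ also have a common anchor, then $c(Z)\le q+1$.
\end{lemma}

\begin{proof}
Assume that $u=0$. With the anchor at position $n$, the windows $2,\dots,n$ would select $w+1,2w+1,\dots,qw+1$, in $q$ runs of $w$ windows each. So the cuts outside $I$ account for $q$ runs, and those in $I$ add at most $|I|$.

It remains to consider two cuts in $I$ whose windows $t$ and $t+1$ have the same anchor but select different positions. Then $p_t=t$ and $p_{t+1}=t+w$. If $I=\{0,1\}$, then $t=1$ and $p_2=w+1=p_3$. If $I=\{-1,0\}$, then $t=0$ and $p_0=0=p_{-1}$. In both cases one of the two windows extends a run that was already counted.
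\end{proof}

\begin{theorem}\label{thm:mod}
Let $w\ge3$ and $k\equiv1\pmod w$. For all sufficiently large $\sigma$, there is a $(w,k)$ local algorithm over $\sigma$ letters whose density is less than~\eqref{eq:forward}.
\end{theorem}

\begin{proof}
Take $\mu=h^3$ and let $h\to0$, with implied constants depending on $n$. Call a cycle \emph{rare} if a period has at least three stars, or has two stars and at least three other non-blank letters. Rare cycles have probability $O(\mu^3+\mu^2h^3)=O(h^9)$, and on them $c(Z)\le n$. We claim that every other cycle has $c(Z)\le q+1$, except that $c(Z)\le q+2$ for the rotations of
\begin{equation}\label{eq:pattern}
\cl\,\st\,\st\,\bl\cdots\bl\,\op .
\end{equation}
\begin{enumerate}
\item Suppose $Z$ has at least two capsules or at most one star. Its anchors are then described by the arguments of Theorem~\ref{thm:capsule} and Lemma~\ref{lem:moves}. They satisfy both hypotheses of Lemma~\ref{lem:mod}, with $I$ a capsule or a single position.
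\item Suppose $Z$ has two stars and one capsule $I$. Since $Z$ is not rare, all other letters are blank. Both cuts in $I$ have the first star after $I$ as their anchor, unless $Z$ is a rotation of~\eqref{eq:pattern}. Lemma~\ref{lem:mod} applies in either case.
\item Suppose $Z$ has two stars and no capsule. Let the distances between the stars be $\delta$ and $n-\delta$. Without the exceptions, the number of runs would be $\lceil\delta/w\rceil+\lceil(n-\delta)/w\rceil\le(n+2w-2)/w<q+2$. The exceptions concern only the windows $x-1$ and $x$, which may select $x+1$ instead of $x$, while window $x+1$ selects $x+1$. They add a run only if $p_{x-1}=x+1$ and $p_x=x$. This requires a closer at $x-1$ and an opener at $x+n-2\equiv x-2$, which would form a capsule.
\end{enumerate}
This proves the claim. The word~\eqref{eq:pattern} has probability $\mu^2h^2(1-O(h))$, so
\[
\frac{\E\,c(Z)}{n}\le\frac{q+1}{n}+h^8+O(h^9).
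\]

Now suppose that~\eqref{eq:pattern} occupies positions $0,\dots,n-1$ of the text, and that $X_{-1}$ and $X_n$ are blank. Since $w\ge3$, we have $(p_{-1},p_0,p_1,p_2)=(1,2,1,2)$, as in Example~\ref{ex:main}. So each such occurrence gives one backward return and one forward return, and $R(f_2)\ge2h^8-O(h^9)$. By Lemma~\ref{lem:account},
\[
d(f_2)\le\frac{q+1}{n}-h^8+O(h^9).
\]
Fix $h$ so small that $d(f_2)<(q+1)/n$.

To pass to $\sigma$ letters, divide $[0,1]^{n-1}$ into cubes of side $1/\sigma$, and on each cube replace $f_2$ by its most likely value there. By the Lebesgue differentiation theorem, this changes $f_2$ on a set of measure $\varepsilon_\sigma\to0$. Only $w$ windows can select a given position, so the density changes by at most $w\varepsilon_\sigma$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Winnowing is optimal among forward algorithms. We have shown that it is optimal among all local algorithms only for $w\le2$, and that for all longer windows it can be beaten by a fixed factor. The same mechanism beats the forward bound for every $w\ge3$ and $k\equiv1\pmod w$ over large alphabets, and for long windows over every alphabet. The gain is far too small to matter in practice, and we have not optimized it. We have also shown that the constant $1.5$ in the known lower bound cannot be attained. The exact asymptotic behavior of $(w+1)d^*(w)$ remains open. By~\eqref{eq:new}, all of its limit points lie strictly between $1.5$ and~$2$.

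\end{document}
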